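\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
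\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[A short proof for the extremal process of the scale-inhomogeneous DGFF]{Extremes of the 2d scale-inhomogeneous discrete Gaussian free field: A short proof of convergence in the weakly correlated regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fels and Hartung showed that the full extremal process of the weakly correlated scale-inhomogeneous discrete Gaussian free field converges to a cluster Cox process. We give a short proof that uses only the covariances of the field. We compute the moments of the extremal process jointly with the macroscopic field and find that, given the latter, they are the moments of a Poisson process. The main estimate is a union bound on an annulus, and no result on the maximum is needed in advance. The proof also identifies the random intensity as a subcritical Gaussian multiplicative chaos and gives a formula for the constant in front of it.
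\end{abstract}
\maketitle

\section{Introduction}

Log-correlated fields, such as branching Brownian motion (BBM) and the two-dimensional discrete Gaussian free field (DGFF), lie at the threshold where correlations begin to change the size of the maximum. A variance that depends on the scale can move such a field to either side of this threshold. On the weakly correlated side the maximum is centred as for independent variables, but the extremal process still remembers the largest and the smallest scales. For the scale-inhomogeneous DGFF this process was determined by Fels and Hartung \cite{FH2}, on the basis of their study of the maximum \cite{FH1}. We give a direct proof of their theorem. Let us first recall the model.

\begin{definition}[2d DGFF]
For finite $A\subset\Z^2$, let $\tau_A$ be the exit time from $A$ of the simple random walk $S$, and let $G_A(v,w)=\frac{\pi}{2}\E_v\sum_{k<\tau_A}\one_{S_k=w}$. Write $A^o$ for the set of vertices of $A$ with all four neighbours in $A$, and put $V_N=[0,N)^2\cap\Z^2$. The DGFF on $V_N$ is the centred Gaussian field $\phi^N$ with covariance $G_{V_N^o}$.
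\end{definition}

\begin{definition}[2d scale-inhomogeneous DGFF]\label{def:psi}
For $v\in V_N$ and $s\in(0,1]$, let $[v]_s$ consist of the $w\in V_N$ with $\|w-v\|_\infty\le\frac12N^{1-s}$, and let $[v]_0=V_N$. Put $\phi^N_v(s)=\E[\phi^N_v\mid\phi^N_w,\ w\notin[v]_s^o]$. Given $\sigma:[0,1]\to[0,\infty)$, set
\begin{equation}\label{eq:psi}
\psi^N_v=\int_0^1\sigma(s)\,\dd\phi^N_v(s),\qquad \I(x)=\int_0^x\sigma^2(s)\,\dd s .
\end{equation}
As $\phi^N_v(\cdot)$ is a step function, the first integral is the finite sum $\sum_{s<1}\sigma(s)(\phi^N_v(s+)-\phi^N_v(s))$. We set $\psi^N=0$ outside $V_N$, and $\I(x)=0$ for $x<0$.
\end{definition}

\begin{assumption}[Weak correlations]\label{ass:1}
We have $\I(1)=1$ and $\I(x)<x$ on $(0,1)$. The function $\sigma$ is differentiable at $0$ and $1$, and $\sigma_0:=\sigma(0)<1<\sigma(1)=:\sigma_1$.
\end{assumption}

Throughout, $n=\log N$, $D=(0,1)^2$, and $|\cdot|$ is the Euclidean norm. Let $\fa$ be the potential kernel, normalised so that $\fa(0)=0$ and $\fa(u)=\log|u|+\mathrm{const}+o(1)$. Let $G$ be the Green function of $D$, with singularity $-\log|x-y|$. It is classical (see \cite[Lecture 1]{Bis}) that, if $v/N\to x\in D$, $w/N\to y\in D\setminus\{x\}$ and $u\in\Z^2$, then
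\begin{equation}\label{eq:green}
G_{V_N^o}(v,v+u)-n\to b(x)-\fa(u),\qquad G_{V_N^o}(v,w)\to G(x,y).
\end{equation}
Here $b$ is, up to an additive constant, the logarithm of the conformal radius of $D$. In particular it is continuous and bounded above. Put $b_*=b(\frac12,\frac12)$.

The field $\psi^N$ enters our proof only through the following asymptotics of $C_N(v,w)=\E[\psi^N_v\psi^N_w]$.

\begin{assumption}[Covariance estimates]\label{ass:2}\leavevmode
\begin{itemize}
\item[(C1)] $C_N(v,v)\le n+O(1)$ uniformly on $V_N$. For compact $Q\subset D$, uniformly in $v,w\in NQ$,
\[
C_N(v,w)=n\,\I\big(1-n^{-1}\log_+|v-w|\big)+O(1).
\]
\item[(C2)] If $v/N\to x\in D$ and $u\in\Z^2$, then $C_N(v,v+u)-n\to\sigma_0^2(b(x)-b_*)+\sigma_1^2(b_*-\fa(u))$.
\item[(C3)] If $v/N\to x\in D$ and $w/N\to y\in D\setminus\{x\}$, then $C_N(v,w)\to\sigma_0^2G(x,y)$.
\end{itemize}
\end{assumption}

These estimates are also the starting point of \cite{FH2}, where they are treated as properties of the model. Estimate (C1) enters Definition 1.2 and Proposition 2.1 there, and (C2), (C3) are \cite[Lemma 3.4]{FH1} with the limits written out. We list them separately because they require some regularity of $\sigma$, without which the theorems are false (Remark \ref{rem:reg}). In the appendix we prove them from scratch for every right-continuous $\sigma$ of bounded variation. The rest of the paper applies to any $\sigma$, and indeed to any centred Gaussian field, for which Assumptions \ref{ass:1} and \ref{ass:2} hold. Both are in force from now on.

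Let $m_N=2n-\frac14\log n$ and $\Lambda_r(v)=\{w\in\Z^2:\|w-v\|_1\le r\}$. Call $v$ an \emph{$r$-local maximum} if $\psi^N_v=\max_{\Lambda_r(v)}\psi^N$. Summing over the $r$-local maxima $v\in V_N$, define
\[
\eta_{N,r}=\sum_v\delta_{v/N}\otimes\delta_{\psi^N_v-m_N},\qquad
\mu_{N,r}=\sum_v\delta_{v/N}\otimes\delta_{\psi^N_v-m_N}\otimes\delta_{\{\psi^N_v-\psi^N_{v+u}:\,u\in\Z^2\}} .
\]
These are point measures on $[0,1]^2\times\R$ and on $\X=[0,1]^2\times\R\times\bar\R^{\Z^2}$. Their convergence is always in law for the vague topology. Fix any sequence $r_N\to\infty$ with $r_N/N\to0$.

\begin{thm}\label{thm:local}
There are a constant $\beta>0$, depending only on $\sigma_1$, and a random measure $Y$ on $[0,1]^2$, whose law depends only on $\sigma_0$, such that
\[
\eta_{N,r_N}\to PPP\big(Y(\dd x)\otimes\beta e^{-2h}\dd h\big).
\]
Almost surely, $Y$ is finite and charges every non-empty open set.
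\end{thm}

To describe the clusters, let $\phi^{\Z^2\setminus\{0\}}$ be the DGFF pinned at the origin. Its covariance $\fa(u)+\fa(u')-\fa(u-u')$ is the Green function of $\Z^2\setminus\{0\}$, and so is non-negative. Put
\[
\Theta=\sigma_1\big(\phi^{\Z^2\setminus\{0\}}+2\sigma_1\fa\big).
\]

\begin{thm}\label{thm:full}
With the same $Y$ and $\beta$,
\[
\mu_{N,r_N}\to PPP\big(Y(\dd x)\otimes\beta e^{-2h}\dd h\otimes\nu(\dd\theta)\big),
\]
where
\begin{equation}\label{eq:nu}
\nu=\lim_{r\to\infty}\PP\big(\Theta\in\cdot\mid\Theta\ge0\text{ on }\Lambda_r(0)\big)=\PP(\Theta\in\cdot\mid\Theta\ge0).
\end{equation}
For $\nu$-almost every $\theta$, we have $\theta_0=0$ and $\{u:\theta_u\le c\}$ is finite for all $c$. Moreover, $\beta=(2\pi)^{-1/2}e^{2\sigma_1^2b_*}\PP(\Theta\ge0)$, and $Y$ is the multiplicative chaos of Section \ref{sec:Y}.
\end{thm}

\begin{cor}\label{cor:all}
If $(x_i,h_i,\theta^{(i)})$ are the atoms of the limit in Theorem \ref{thm:full}, then
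\[
\eta_N:=\sum_{v\in V_N}\delta_{(v/N,\,\psi^N_v-m_N)}\to\sum_i\sum_{u\in\Z^2}\delta_{(x_i,\,h_i-\theta^{(i)}_u)},
\]
and the limit is almost surely locally finite.
\end{cor}

\begin{rem}
These are Theorems 1.3, 1.4 and Corollary 1.5 of \cite{FH2}, with explicit $Y$ and $\beta$ and with one correction. The cluster law displayed in \cite[Theorem 1.4]{FH2} lacks the outer factor $\sigma_1$ of $\Theta$, so it describes $\theta/\sigma_1$. The factor is present in the approximating laws of \cite[Remark 3.5]{FH2}.
\end{rem}

\subsection{Related work}
For $\sigma\equiv1$ one recovers the DGFF. Convergence of its maximum is due to Bramson, Ding and Zeitouni \cite{BDZ}, and convergence of its extremal process to Biskup and Louidor \cite{BL1,BL2}. Covariance hypotheses like (C1)--(C3) were used by Ding, Roy and Zeitouni \cite{DRZ}. The scale-inhomogeneous field was introduced by Arguin and Zindy \cite{AZ}, and Arguin and Ouimet \cite{AO} found the leading order of its maximum. The analogue of Theorem \ref{thm:full} for variable-speed BBM is due to Bovier and Hartung \cite{BH1,BH2}; see Luo \cite{Luo} for two-speed branching random walks. A much older example in which weak long-range correlations produce a log-normal intensity is that of Mittal and Ylvisaker \cite{MY}.

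The only earlier proof of Theorem \ref{thm:full} known to us is the one in \cite{FH2}. It imports from \cite{FH1} the convergence of the maximum, sharp tail asymptotics and the separation of high points. It then obtains the Cox structure from the invariance argument of \cite{BL1}, and the uniqueness of $Y$ from a three-field approximation and a coupling. The clusters are treated in a further step. We use none of these results.

Several ideas are borrowed. The effect of conditioning the field to be high at a vertex, and the description of a limit measure through dyadic harmonic extensions, appear in the work of Biskup and Louidor on intermediate level sets \cite{BL3}. Joint limits of extremes with the continuum field are studied in \cite{BGL}. The martingale defining $Y$ is Kahane's \cite{Kah}, and recognising a chaos by its response to Gaussian tilts is the point of view of Shamov \cite{Sha}. The truncation in Lemma \ref{lem:sep} is a one-scale version of the path localisation in \cite{BH1,FH1}; compare also \cite{Ber}.

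\subsection{Outline of proof}
Condition the field to be near $m_N$ at $k$ macroscopically separated vertices. Their joint density, the shape of the field around them and the shift of the macroscopic field are all given by finite-dimensional Gaussian formulas. A union bound shows that no other vertex at intermediate distance is high; this is where $\I(x)<x$ is needed. Together these facts give the $k$-th moment measure of $\mu_{N,r_N}$ off the diagonal, jointly with the macroscopic field $\Phi$.

An ordinary method of moments is not available, since the high moments of $Y$ are in general infinite. Conditionally on $\Phi$, however, the moment measures we find are product measures, and this forces the conditional law to be Poisson. Locations, heights and clusters are handled at once.

\smallskip
\emph{Structure of the paper:} Section \ref{sec:main} deduces the results above from Theorem \ref{thm:mom}, which is proved in Section \ref{sec:mom}. The appendix verifies the covariance estimates.

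\section{Proof of Theorem \ref{thm:full}}\label{sec:main}

We write $\psi=\psi^N$, $\mu_N=\mu_{N,r_N}$ and $\mu(f)=\int f\,\dd\mu$. The level sets are $\Gamma_N(t)=\{v\in V_N:\psi_v\ge m_N-t\}$. If $Z$ is a centred Gaussian variable with variance at most $s$, and $y\ge s>0$, then
\begin{equation}\label{eq:tail}
\PP(Z\ge y)\le s^{-1/2}e^{-y^2/(2s)}\le s^{-1/2}e^{2s-2y}.
\end{equation}

\begin{prop}\label{prop:level}
There is a constant $C$ such that, for every $t\in\R$ and all large $N$, we have $\PP(v\in\Gamma_N(t))\le Ce^{2t}N^{-2}$ for all $v\in V_N$.
\end{prop}
\begin{proof}
By (C1), we may take $s=n+O(1)$ and $y=m_N-t$ in \eqref{eq:tail}.
\end{proof}

Hence $|\Gamma_N(t)|$ and $\mu_N$ are tight, and $\max\psi-m_N$ is bounded above in probability. Also, for a large compact $Q\subset D$, we have $\Gamma_N(t)\subset NQ$ with probability close to one.

\subsection{Moments}
For $\varphi\in C_c^\infty(D)$, let $\psi(\varphi)=N^{-2}\sum_w\varphi(w/N)\psi_w$ and $G\varphi(x)=\int G(x,y)\varphi(y)\dd y$. In the bulk, (C1) and $\I(x)\le x$ give the integrable bound $|C_N(v,w)|\le\log(N/(1\vee|v-w|))+O(1)$. So (C3) implies
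\begin{equation}\label{eq:macro}
\Cov(\psi(\varphi),\psi_v)\to\sigma_0^2G\varphi(x)\qquad\text{whenever }v/N\to x\in D .
\end{equation}
The variables $\psi(\varphi)$ therefore converge jointly in law to the centred Gaussian family $\Phi(\varphi)$ with covariance $\sigma_0^2\int\varphi\,G\varphi'$. That is, $\Phi$ is $\sigma_0$ times the continuum free field on $D$. Define
\[
\varrho(x)=e^{2\sigma_0^2(b(x)-b_*)},\qquad
\kappa(\dd h,\dd\theta)=(2\pi)^{-1/2}e^{2\sigma_1^2b_*}\,e^{-2h}\dd h\;\PP(\Theta\in\dd\theta,\ \Theta\ge0),
\]
and write $\bar g(x)=\int g(x,\cdot)\,\dd\kappa$. Call non-negative functions $g_1,\dots,g_k\in C_c(\X)$ \emph{separated} if the spatial projections of their supports are disjoint subsets of $D$.

\begin{thm}\label{thm:mom}\leavevmode
\begin{itemize}
\item[(i)] For every $t\in\R$,
\[
\lim_{r\to\infty}\limsup_{N\to\infty}\PP\big(\exists\,v\ne w\in\Gamma_N(t):\ r\le|v-w|\le N/r\ \text{ or }\ \psi_v=\psi_w\big)=0 .
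\]
\item[(ii)] Almost surely $\Theta_u\to\infty$ as $|u|\to\infty$, and $\PP(\Theta\ge0)>0$.
\item[(iii)] If $g_1,\dots,g_k$ are separated, then $W_N=\prod_l\mu_N(g_l)$ is uniformly integrable, and for every $\varphi\in C_c^\infty(D)$,
\[
\E\big[e^{\ii\psi(\varphi)}W_N\big]\to\E\big[e^{\ii\Phi(\varphi)}\big]\int_{D^k}\prod_{l<m}e^{4\sigma_0^2G(x_l,x_m)}\prod_le^{2\ii\sigma_0^2G\varphi(x_l)}\,\bar g_l(x_l)\varrho(x_l)\,\dd x_l .
\]
\end{itemize}
\end{thm}

The proof is given in Section \ref{sec:mom}. Part (ii) yields the second equality in \eqref{eq:nu} and all the stated properties of $\nu$ and $\beta$. It also shows that $\kappa=\beta e^{-2h}\dd h\otimes\nu$.

\subsection{The random intensity}\label{sec:Y}
Let $\HH$ be the closed linear span of the $\Phi(\varphi)$ in $L^2(\PP)$. Let $D_j$ be the union of the open dyadic squares of side $2^{-j}$ in $D$, and let $\Phi_j$ be the harmonic extension of $\Phi$ from the boundaries of these squares. We use the domain Markov property \cite[Section 2.6]{She} in the following form. There are closed subspaces $\{0\}=\HH_0\subset\HH_1\subset\dots\subset\HH$ such that:
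\begin{itemize}
\item $\Phi_j$ is a continuous field on $D_j$ with $\Phi_j(x)\in\HH_j$, and the orthogonal projection of $\Phi(\varphi)$ onto $\HH_j$ is $\int\varphi\,\Phi_j$;
\item $\Cov(\Phi_j(x),\Phi_j(y))=\sigma_0^2G(x,y)$ if $x$ and $y$ lie in different squares of $D_j$.
\end{itemize}
In particular, the increments $\Phi_{j+1}-\Phi_j$ are independent. Let $\F_j$ be the $\sigma$-algebra generated by $\HH_j$, and $\F_\infty=\bigvee_j\F_j$. The measures
\[
Y_j(\dd x)=e^{2\Phi_j(x)-2\Var\Phi_j(x)}\varrho(x)\,\dd x
\]
form a non-negative martingale, so they converge almost surely, vaguely on $D$, to a measure $Y$. Its law depends only on $\sigma_0$, and $\E Y(D)\le\int\varrho<\infty$. We regard $Y$ as a measure on $[0,1]^2$. Up to the density $\varrho$, it is the Gaussian multiplicative chaos of the free field with parameter $2\sigma_0<2$. We need no result from that theory.

\subsection{Poisson limit law}
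Fix a countable set of test functions $\varphi$ for which the $\Phi(\varphi)$ are dense in $\HH$. By tightness, every subsequence has a further subsequence along which $\mu_N$ and these $\psi(\varphi)$ converge jointly in law. The limit is a point process $\mu$ coupled with $\Phi$.

\begin{lemma}\label{lem:cond}
Almost surely, $\mu$ has no atom over $\partial D$ and at most one atom, counted with multiplicity, over each $x\in D$. If $g_1,\dots,g_k$ are separated, then
\begin{equation}\label{eq:cond}
\E\Big[\prod_l\mu(g_l)\,\Big|\,\F_\infty\Big]=\prod_lY(\bar g_l).
\end{equation}
\end{lemma}
\begin{proof}
The claim about $\partial D$ follows from Proposition \ref{prop:level}. Outside the event in Theorem \ref{thm:mom}(i), and once $r_N\ge2r$, the atoms of $\mu_N$ above height $-t$ are at least $1/r$ apart in space. This property is closed under vague convergence. Letting $r\to\infty$ and then $t\to\infty$ proves the first sentence.

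For $\xi\in\HH$, define $c_\xi\in L^2(D)$ by $\Cov(\xi,\Phi(\varphi))=\int c_\xi\varphi$. The map $\xi\mapsto c_\xi$ is well defined and continuous, because $G$ is a bounded operator on $L^2(D)$, and $c_{\Phi(\varphi)}=\sigma_0^2G\varphi$. Put $W=\prod_l\mu(g_l)$. By Theorem \ref{thm:mom}(iii),
\begin{equation}\label{eq:xi}
\E\big[e^{\ii\xi}W\big]=\E\big[e^{\ii\xi}\big]\int_{D^k}\prod_{l<m}e^{4\sigma_0^2G(x_l,x_m)}\prod_le^{2\ii c_\xi(x_l)}\,\bar g_l(x_l)\varrho(x_l)\,\dd x_l
\end{equation}
for a dense set of $\xi\in\HH$. Both sides are continuous in $\xi$, so \eqref{eq:xi} holds on all of $\HH$.

Take $j$ so large that no square of $D_j$ meets the spatial supports of two different $g_l$, and let $\xi\in\HH_j$. Then $c_\xi(x)=\Cov(\xi,\Phi_j(x))$ almost everywhere. For $x_1,\dots,x_k$ in different squares, the formula for Gaussian exponential moments gives
\[
\E\Big[e^{\ii\xi}\prod_le^{2\Phi_j(x_l)-2\Var\Phi_j(x_l)}\Big]=\E\big[e^{\ii\xi}\big]\prod_{l<m}e^{4\sigma_0^2G(x_l,x_m)}\prod_le^{2\ii c_\xi(x_l)} .
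\]
So \eqref{eq:xi} says that $\E[e^{\ii\xi}W]=\E[e^{\ii\xi}\prod_lY_j(\bar g_l)]$ for all $\xi\in\HH_j$. Hence $\E[W\mid\F_j]=\prod_lY_j(\bar g_l)$. Now let $j\to\infty$, using L\'evy's martingale convergence theorem on the left.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:full}]
Let $M=Y\otimes\kappa$, and let $\X^k_{\ne}$ be the set of $k$-tuples in $\X$ whose spatial coordinates are distinct points of $D$. Countably many products of separated functions determine a Radon measure on $\X^k_{\ne}$. So, taking a regular conditional law of $\mu$, \eqref{eq:cond} shows that almost surely
\[
\E[\mu^{\otimes k}\mid\F_\infty]=M^{\otimes k}\quad\text{on }\X^k_{\ne},\text{ for every }k\ge1 .
\]
For $k=1$, Lemma \ref{lem:cond} then says that $M$ has mass at most one over each $x$. As $\kappa$ has infinite mass, $Y$ has no atoms. Thus $M^{\otimes k}$ is carried by $\X^k_{\ne}$.

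Let $f\in C_c(\X)$ be non-negative and put $g=1-e^{-f}$. Then $e^{-\mu(f)}$ is the product of $1-g$ over the atoms of $\mu$. These have distinct locations, so expanding the product gives
\[
\E\big[e^{-\mu(f)}\mid\F_\infty\big]=\sum_{k\ge0}\frac{(-1)^k}{k!}\,\E\Big[\int_{\X^k_{\ne}}g^{\otimes k}\,\dd\mu^{\otimes k}\,\Big|\,\F_\infty\Big]=\sum_{k\ge0}\frac{(-M(g))^k}{k!}=e^{-M(g)} .
\]
Sum and expectation may be exchanged since $\sum_kM(g)^k/k!<\infty$. Hence every subsequential limit has the law $PPP(Y\otimes\kappa)$, and $\mu_N$ converges. As $\bar\R^{\Z^2}$ is compact, we may drop the last coordinate and obtain the convergence of $\eta_{N,r_N}$.

It remains to show that $Y(A)>0$ almost surely for non-empty open $A$. Taking $k=1$ and $\xi=0$ in \eqref{eq:cond} and \eqref{eq:xi} gives $\E Y(\dd x)=\varrho(x)\dd x$. So $\PP(Y(A)>0)>0$, and $Y$ is carried by each $D_i$. On $D_i$, the measure $Y_j$ with $j\ge i$ is the product of the positive continuous function $e^{2\Phi_i-2\Var\Phi_i}$ and a measure depending only on $\Phi_j-\Phi_i$. Thus $\{Y(A)>0\}$ is, up to null sets, a tail event of the increments $\Phi_{j+1}-\Phi_j$. Kolmogorov's zero--one law finishes the proof.
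\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Only finitely many $h_i$ exceed a given level, and $\theta^{(i)}_u\to\infty$ as $|u|\to\infty$. So the limit is locally finite. Let $f\ge0$ be continuous with compact support in $[0,1]^2\times(-t,\infty)$, and put $f_r(x,h,\theta)=\sum_{|u|<r}f(x,h-\theta_u^+)$.

Outside the event in Theorem \ref{thm:mom}(i), and for large $N$, the set $\Gamma_N(t)$ splits into groups of diameter less than $r$ that are more than $N/r$ apart. The $r_N$-local maxima in $\Gamma_N(t)$ are then exactly the highest vertices of the groups. Hence $|\eta_N(f)-\mu_N(f_r)|\le|\Gamma_N(t)|\,\omega(r/N)$, where $\omega$ is the modulus of continuity of $f$. The function $f_r$ is continuous and vanishes for $h\le-t$, and $\max\psi-m_N$ is bounded above in probability. So $\mu_N(f_r)\to\mu(f_r)$ in law. Letting $r\to\infty$ proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:mom}}\label{sec:mom}

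\subsection{Conditioning on $k$ high points}
Fix $k$ and a compact set $\mathcal K$ of tuples $(x_l,h_l)_{l\le k}$, with $h_l\in\R$ and distinct $x_l\in D$. All estimates are uniform in $(v_l/N,h_l)_{l\le k}\in\mathcal K$, and limits are taken along sequences with $v_l/N\to x_l$. Let
\[
\hP=\PP(\,\cdot\mid\psi_{v_l}=m_N+h_l,\ l\le k),\qquad\theta^l_u=\psi_{v_l}-\psi_{v_l+u}.
\]
The covariance matrix of $(\psi_{v_l})_l$ is $\Sigma=n\,\mathrm{Id}+K$, where $K$ is bounded and converges by (C2) and (C3). Thus $\Sigma^{-1}=n^{-1}\mathrm{Id}-n^{-2}K+O(n^{-3})$. Since $(m_N+h)^2/(2n)=2n-\frac12\log n+2h+o(1)$, the density $p_N$ of $(\psi_{v_l}-m_N)_l$ at $(h_l)_l$ satisfies
\begin{equation}\label{eq:dens}
N^{2k}p_N=(2\pi)^{-k/2}e^{-2\sum_lh_l+2\sum_{l,m}K_{lm}+o(1)}\to\prod_{l<m}e^{4\sigma_0^2G(x_l,x_m)}\prod_l\frac{\varrho(x_l)\,e^{2\sigma_1^2b_*-2h_l}}{\sqrt{2\pi}} .
\end{equation}
For a linear function $U$ of the field, let $c(U)$ be the vector with entries $c_l(U)=\Cov(U,\psi_{v_l})$. Under $\hP$ the field is Gaussian, with
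\begin{equation}\label{eq:regr}
\hE U=\sum_l\Big(\frac{m_N}{n}+O\Big(\frac1n\Big)\Big)c_l(U),\qquad\widehat{\Cov}(U,U')=\Cov(U,U')-c(U)^{\mathsf T}\Sigma^{-1}c(U').
\end{equation}
So the conditioning never increases a variance.

\begin{lemma}\label{lem:fdd}
Under $\hP$, the tuple $(\theta^1,\dots,\theta^k,\psi(\varphi))$ converges in the sense of finite-dimensional distributions to $(\Theta^1,\dots,\Theta^k,\Phi(\varphi)+2\sigma_0^2\sum_lG\varphi(x_l))$. Here the $\Theta^l$ are copies of $\Theta$, independent of each other and of $\Phi$.
\end{lemma}
\begin{proof}
By (C2),
\[
c_l(\theta^l_u)\to\sigma_1^2\fa(u),\qquad\Cov(\theta^l_u,\theta^l_{u'})\to\sigma_1^2\big(\fa(u)+\fa(u')-\fa(u-u')\big).
\]
By (C3), the covariances of $\theta^l_u$ with $\psi_{v_m}$ and $\theta^m_{u'}$ tend to zero for $m\ne l$. By \eqref{eq:macro}, $\Cov(\theta^l_u,\psi(\varphi))\to0$ and $c_l(\psi(\varphi))\to\sigma_0^2G\varphi(x_l)$. All the vectors $c(U)$ involved are bounded. Hence, by \eqref{eq:regr}, the conditioning adds $2\sum_lc_l(U)+o(1)$ to the mean of $U$ and changes the covariances by $o(1)$.
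\end{proof}

\subsection{Separation of high points}
\begin{lemma}\label{lem:sep}
For every $t\in\R$ there are $c,C,r_0>0$ such that, for $r\ge r_0$, $l\le k$ and large $N$,
\[
\hP\big(\exists\,w\in\Gamma_N(t):\ r\le|w-v_l|\le N/r\big)\le Cr^{-c}.
\]
\end{lemma}
\begin{proof}
Write $v=v_l$. For an integer $j\in[\log r,\,n-\log r+1]$, let
\[
B=\{w:|w-v|\le e^j\},\qquad A=\{w\in B:|w-v|>e^{j-1}\},\qquad d=j\wedge(n-j).
\]
It suffices to show that $\hP(A\cap\Gamma_N(t)\neq\emptyset)\le Ce^{-cd}$ and to sum over $j$. We take $r_0$ large. Then $d$ is large, and $B$ stays at distance of order $N$ from $\partial(ND)$ and from the other $v_m$. Below, $o(d)$ refers to $d\to\infty$, uniformly in $N$, $j$ and $w$.

Let $T(y)=n-n\I(1-y/n)$ and $T=T(j)$. By Assumption \ref{ass:1}, there is $c_0\in(0,1]$ with $x-\I(x)\ge c_0\,(x\wedge(1-x))$ on $[0,1]$, and $1-\I(1-x)\le Cx$. Therefore
\begin{equation}\label{eq:gap}
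T\ge j+c_0d,\qquad T\wedge(n-T)\le Cd .
\end{equation}

Let $X$ be the average of $\psi$ over $B$. The function $\I$ is continuous, and Lipschitz near $0$ and $1$. So for every $\delta>0$ there is $C_\delta$ with $|T(y)-T|\le C_\delta|y-j|+\delta d$ for all $y\in[0,n]$. Also, the average of $\big|\log_+|w-w'|-j\big|$ over $w'\in B$ is bounded, uniformly in $w\in B$. By (C1), it follows that
\[
\Var X,\qquad\Cov(X,\psi_w)\ \ (w\in B),\qquad\Cov(\psi_v,\psi_w)\ \ (w\in A)
\]
are all equal to $n-T+o(d)$. In particular, $\Var(\psi_w-X)=T+o(d)$ for $w\in B$. The covariances of $X$ and $\psi_w$ with the other $\psi_{v_m}$ are bounded. Hence \eqref{eq:regr} and \eqref{eq:gap} give, for $w\in A$,
\begin{align*}
\hE X&=m_N(1-T/n)+o(d),&\widehat{\Var}\,X&\le\Var X\wedge\Var(\psi_v-X)\le Cd,\\
\hE(\psi_w-X)&=o(d),&\widehat{\Var}(\psi_w-X)&\le T+o(d).
\end{align*}

Put $\epsilon=c_0/6$. The event $X\ge\hE X+\epsilon d$ has $\hP$-probability at most $e^{-cd}$. Outside this event, $w\in A\cap\Gamma_N(t)$ forces $\psi_w-X$ to exceed its mean by $y=m_NT/n-2\epsilon d$. Apply \eqref{eq:tail} with $s=T+\epsilon d\le y$ and sum over the at most $9e^{2j}$ vertices of $A$. The probability that this happens for some $w\in A$ is at most
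\[
9e^{2j}\,T^{-1/2}\exp\Big(-2T+\frac{T\log n}{2n}+6\epsilon d\Big)\le9e^{-2(T-j)+c_0d}\le9e^{-c_0d}.
\]
The first inequality holds because $(\log n)/n\le(\log T)/T$ for $e\le T\le n$, and the second by \eqref{eq:gap}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:mom}]
We first exclude ties. Let $Q\subset D$ be compact and let $v\ne w$ lie in $NQ$. By (C1), $\Var(\psi_v-\psi_w)\ge2\log|v-w|-O(1)$. By (C2), this variance tends to $2\sigma_1^2\fa(v-w)>0$ when $v-w$ is fixed. So for large $N$ the values of $\psi$ on $NQ$ are almost surely distinct.

(i) By Proposition \ref{prop:level}, up to an event of arbitrarily small probability, all $v\in\Gamma_N(t)$ lie in some $NQ$ and have $\psi_v-m_N$ in some bounded interval. Sum over such $v$ and integrate over the height. By \eqref{eq:dens} and Lemma \ref{lem:sep} with $k=1$, the expected number of such $v$ having a vertex of $\Gamma_N(t)$ at distance in $[r,N/r]$ is $O(r^{-c})$.

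(ii) Take $k=1$ and $h_1=0$. For $t\in\R$, large $r$ and any $R$, Lemmas \ref{lem:fdd} and \ref{lem:sep} give
\[
\PP(\exists\,u:\ r\le|u|\le R,\ \Theta_u<t)\le Cr^{-c}.
\]
Letting $R\to\infty$ and then $r\to\infty$ shows that $\Theta_u\to\infty$. Fix $r$ such that $p=\PP(\Theta_u\ge0\text{ for all }|u|\ge r)>0$. By Slepian's inequality \cite{Sle}, lowering the covariances of a Gaussian vector, with means and variances fixed, cannot raise the probability that all its coordinates are non-negative. The covariances of $\Theta$ are non-negative, so we may compare with the field in which the coordinates with $|u|<r$ are independent of each other and of the rest. This gives $\PP(\Theta\ge0)\ge2^{-(2r+1)^2}p>0$.

(iii) For $R>0$, put $W_{N,R}=\prod_l\mu_{N,R}(g_l)$. Conditioning on the heights gives
\begin{equation}\label{eq:palm}
\E\big[e^{\ii\psi(\varphi)}W_{N,R}\big]=\sum_{v_1,\dots,v_k}\int_{\R^k}p_N\,\hE\Big[e^{\ii\psi(\varphi)}\prod_lg_l\Big(\frac{v_l}{N},h_l,\theta^l\Big)\one_{\theta^l\ge0\text{ on }\Lambda_R(0)}\Big]\dd h .
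\end{equation}
Since the $g_l$ are separated, only tuples in a compact set $\mathcal K$ as above contribute, and $p_N=O(N^{-2k})$ there. Choose $t$ with $h_l\ge-t$ on $\mathcal K$. If $\theta^l_u<0$, then $v_l+u\in\Gamma_N(t)$. So \eqref{eq:palm} with $\varphi=0$ and Lemma \ref{lem:sep} show that, for $r$ and then $N$ large,
\begin{equation}\label{eq:sandwich}
W_{N,N/r}\le W_N\le W_{N,r},\qquad\E\big[W_{N,r}-W_{N,N/r}\big]\le Cr^{-c}.
\end{equation}
In the absence of ties, $NQ$ contains $O(r^2)$ vertices that are $(N/r)$-local maxima. Thus $W_{N,N/r}$ is bounded by a deterministic constant depending on $r$, and \eqref{eq:sandwich} implies that $W_N$ is uniformly integrable.

Now take $R=r$ fixed in \eqref{eq:palm}. We have $\theta^l_0=0$, and $\PP(\Theta_u=0)=0$ for $u\ne0$. So Lemma \ref{lem:fdd} shows that the conditional expectation converges to
\[
\E\big[e^{\ii\Phi(\varphi)}\big]\prod_le^{2\ii\sigma_0^2G\varphi(x_l)}\,\E\big[g_l(x_l,h_l,\Theta)\one_{\Theta\ge0\text{ on }\Lambda_r(0)}\big].
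\]
Write the sum in \eqref{eq:palm} as an integral, with $v_l=\lfloor Nx_l\rfloor$, and use \eqref{eq:dens} and bounded convergence. Finally let $r\to\infty$. By \eqref{eq:sandwich}, this gives the asserted limit.
\end{proof}

\section{Appendix}
\subsection{Covariance estimates}
Besides \eqref{eq:green}, we use two standard facts \cite{Bis,LL}. For finite $A$ and all $v,w\in\Z^2$,
\begin{equation}\label{eq:pot}
G_A(v,w)=\E_v\,\fa(S_{\tau_A}-w)-\fa(v-w).
\end{equation}
Next, write $\phi=\phi^N$. For $A\subset V_N^o$, let $P_A\xi=\xi-\E[\xi\mid\phi_w,\ w\notin A]$. These are orthogonal projections, increasing in $A$. The Gibbs--Markov property states that $P_A\phi_v=\phi_v-\sum_z\PP_v(S_{\tau_A}=z)\phi_z$ and $\E[\phi_w\,P_A\phi_v]=G_A(v,w)$.

\begin{prop}\label{prop:cov}
If $\sigma$ satisfies Assumption \ref{ass:1} and is right-continuous and of bounded variation, then the field \eqref{eq:psi} satisfies \textup{(C1)--(C3)}.
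\end{prop}
\begin{proof}
Write $\sigma(s)=\varsigma([0,s])$ for a finite signed measure $\varsigma$. Then $\varsigma(\{0\})=\sigma_0$ and $\varsigma([0,1))=\varsigma([0,1])=\sigma_1$. Summation by parts gives $\psi_v=\int(\phi_v-\phi_v(s))\,\varsigma(\dd s)$. With $A=[v]_s^o$ and $B=[w]_{s'}^o$, we obtain
\[
C_N(v,w)=\iint\gamma(s,s')\,\varsigma(\dd s)\varsigma(\dd s'),\qquad\gamma=\E[P_A\phi_v\,P_B\phi_w]=G_B(w,v)-\E_vG_B(w,S_{\tau_A}).
\]
By symmetry we may assume $s\ge s'$, so that $R:=N^{1-s}\le N^{1-s'}=:R'$. If $A\subset B$, then $\gamma=G_A(v,w)$.

\emph{Proof of \textup{(C1)}.} Let $v,w\in NQ$ and $q=1-n^{-1}\log_+|v-w|$. If $B$ is non-empty, its exit points are at distance of order $R'$ from $w$; otherwise $R'<2$. So by \eqref{eq:pot}, for all $z\in\Z^2$,
\begin{equation}\label{eq:GB}
G_B(w,z)=\log(R'\vee|z-w|)-\fa(z-w)+O(1).
\end{equation}
The first term changes by $O(1)$ when $z$ moves from $v$ to $S_{\tau_A}$, because $R\le R'$. Using \eqref{eq:pot}, and then \eqref{eq:GB} for $A$, we get
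\begin{equation}\label{eq:gamma}
\gamma=G_A(v,w)+O(1)=n\,(q-s\vee s')_++O(1).
\end{equation}
For $q\ge0$ we have $(q-s\vee s')_+=\int_0^q\one_{s\le y}\one_{s'\le y}\,\dd y$, whose integral against $\varsigma\otimes\varsigma$ is $\I(q)$. For $q<0$ both vanish. This proves the second part of (C1).

For the first part, let $w=v\in V_N^o$ be at distance $\Delta=N^{1-q'}$ from $V_N\setminus V_N^o$. Then $\gamma=G_A(v,v)=\log(R\wedge\Delta)+O(1)$. Indeed, \eqref{eq:pot} gives the lower bound and the upper bound $\log R+O(1)$. Moreover, $A$ lies in a half-plane whose Green function at $(v,v)$ is $\fa((2\Delta,0))$, by reflection. As $\log(R\wedge\Delta)=n\int_{q'}^1\one_{s\le y}\one_{s'\le y}\,\dd y$, we find $C_N(v,v)=n(1-\I(q'))+O(1)\le n+O(1)$.

\emph{Proof of \textup{(C2)}.} Let $w=v+u$. By \eqref{eq:gamma}, $\gamma-n(1-s\vee s')$ is bounded, and its integral is $C_N(v,w)-n$. By \eqref{eq:green}, it tends to $b(x)-\fa(u)$ if $s=s'=0$. We claim that it tends to $b_*-\fa(u)$ for all other $s'\le s<1$. Then (C2) follows by dominated convergence.

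If $s>s'$, then $A\subset B$ for large $N$, and $A$ is a square of side $(1+o(1))R$ centred at $v$. So the claim is \eqref{eq:green} for $A$. If $s=s'>0$, let $A'$ be the largest square centred at $v$ in $A\cap B$. Then
\[
\gamma=G_{A'}(v,w)+\E\big[(P_A-P_{A'})\phi_v\,(P_B-P_{A'})\phi_w\big].
\]
The two factors have variances $G_A(v,v)-G_{A'}(v,v)$ and $G_B(w,w)-G_{A'}(w,w)$, which tend to zero by \eqref{eq:green}. So the claim is \eqref{eq:green} for $A'$.

\emph{Proof of \textup{(C3)}.} Here $\gamma$ is bounded, by \eqref{eq:gamma}. It tends to $G(x,y)$ if $s=s'=0$. Otherwise it vanishes for large $N$: either $s'=0$ and $\gamma=G_A(v,w)$ with $w\notin A$, or $s'>0$ and $[v]_s$ is disjoint from $B$. Dominated convergence gives (C3).
\end{proof}

\begin{rem}\label{rem:reg}
Assumption \ref{ass:1} alone does not suffice for the theorems. Start from a smooth positive $\sigma$ satisfying it. Redefine $\sigma$ to be zero at the countably many points $1-\log(2k)/\log N$, with $k,N\ge2$, that lie in $[\frac13,\frac23]$. This changes neither $\I$ nor Assumption \ref{ass:1}. But it removes from \eqref{eq:psi} every jump in $[\frac13,\frac23]$, so that $\Var\psi_v\le(1-c)n+O(1)$ for some $c>0$. A union bound then shows that $\Gamma_N(t)$ is empty with probability tending to one.
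\end{rem}

\end{document}
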